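\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{comm}{Comment}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\La}{\Lambda}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\un}{\mathbf{1}}
\newcommand{\Circ}{\mathtt{Circ}}
\newcommand{\Rich}{\mathtt{Rich}}
\newcommand{\Poor}{\mathtt{Poor}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\CLE}{\mathrm{CLE}}

\title{\textbf{\textsc{Exact packing measure of critical planar\\ clusters and of CLE gaskets.}}}
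\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study critical site percolation on the triangular lattice and the critical
random-cluster model on $\Z^2$ with cluster weight $q\in[1,4]$. In every subsequential
scaling limit, the area measure of a macroscopic cluster is shown to be a deterministic
multiple of a packing measure restricted to that cluster. The gauge is expressed through
the one-arm probability, and conformal invariance is not needed. When the interfaces
converge to $\CLE_\kappa$, the gauge is $r^{d}(\log\log 1/r)^{1-d}$, where $d$ is the
dimension of the gasket, and it is an exact packing gauge for the gasket. For percolation
it is $r^{91/48}(\log\log 1/r)^{-43/48}$. We also find the order of the logarithm of the
lower tail of the volume of a large cluster, and a law of the iterated logarithm for the
incipient infinite cluster.
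\end{abstract}

\section{Introduction.}

This paper determines an exact packing gauge for the scaling limits of large clusters in
critical planar percolation and in critical planar random-cluster models. It identifies the
resulting packing measure with the limit of the counting measure. The method comes from
the work of Duhalde and Duquesne \cite{DD} on the range of super-Brownian motion.

We begin with what is known about the size of these clusters. Kesten \cite{Kes} estimated
the volume of the incipient infinite cluster in terms of the one-arm probability, whose
exponent $5/48$ was found by Lawler, Schramm and Werner \cite{LSW}. For the volume of large
clusters, Borgs, Chayes, Kesten and Spencer \cite{BCKS} proved tightness, van den Berg and
Conijn \cite{BC} proved that every macroscopic range of values has positive probability,
and Kiss \cite{Kiss} found the stretched exponential upper tail. In high dimensions, the
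lower tail was found by Chatterjee, Hanson and Sosoe \cite{CHS}.

In the continuum, a cluster is described by the gasket of a conformal loop ensemble
$\CLE_\kappa$, namely the set of points that no loop surrounds. Its Hausdorff dimension is
\begin{equation}\label{dim}
d=2-\frac{(8-\kappa)(3\kappa-8)}{32\kappa},
\end{equation}
by \cite{SSW,NW,MSW}. Garban, Pete and Schramm \cite{GPS} constructed the limit of the
counting measure for percolation, and Camia, Conijn and Kiss \cite{CCK} did so cluster by
cluster, for percolation and for $q=2$. Miller and Schoug \cite{MS} and Cai and Li \cite{CL}
characterised a natural measure on the gasket. Miller and Yuan \cite{MY} showed that it is a
Minkowski content and that, for $\kappa=6$, it is the measure of \cite{GPS}. For SLE
curves, exact Hausdorff measures were obtained recently in \cite{OA2,Zhan}.

To our knowledge, the existence of an exact packing gauge for clusters and gaskets has
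remained open, even for Bernoulli percolation. Such a gauge need not exist. Brownian motion
in $\R^3$ has one \cite{TT}, and so does the range of super-Brownian motion in high
dimensions \cite{Duq,DD}, but the support of super-Brownian motion at a fixed time in
dimension at least three has none \cite{LPT}. The answer depends on how often a typical
point sees an unusually \emph{small} mass around it.

\bigskip

We now state the results. Throughout, $\phi$ is either the critical infinite-volume
random-cluster measure on $\Z^2$ with a fixed cluster weight $q\in[1,4]$, or critical site
percolation on the triangular lattice. We write $\phi(F)$ for expectations as well. Let
$\La_r(x)=x+[-r,r]^2$ and $\La_r=\La_r(0)$, let $\cC_0$ be the vertex set of the cluster of
the origin, and set
\[
\pi(r)=\phi(0\lr\partial\La_r),\qquad V(r)=r^2\pi(r),\qquad
\phi_R=\phi(\,\cdot\mid 0\lr\partial\La_R).
\]
Under $\phi_n$, the volume $|\cC_0\cap\La_n|$ is typically of order $V(n)$. Our first theorem
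says that the cheapest way to make it small is, up to constants in the exponent, to confine
the cluster to a corridor.

\begin{thm}\label{thtail}
There are constants $a,A,c,C\in(0,\infty)$ such that, for all integers $n,k$ with
$C\le k\le n/C$,
\begin{equation}\label{tail}
\phi_n\big(|\cC_0\cap\La_n|\le a\,kV(n/k)\big)\le e^{-ck},\qquad
\phi_n\big(|\cC_0\cap\La_n|\le A\,kV(n/k)\big)\ge e^{-Ck}.
\end{equation}
Moreover, let $\phi_\infty$ be an incipient infinite cluster measure, that is, a weak limit
point of $\phi_R$ as $R\to\infty$. There is a constant $\theta_\infty\in(0,\infty)$ such that
\begin{equation}\label{lil}
\phi_\infty\text{-a.s.}\qquad
\liminf_{n\to\infty}\frac{|\cC_0\cap\La_n|}{(\log\log n)\,V(n/\log\log n)}=\theta_\infty .
\end{equation}
\end{thm}

Next, we rescale the lattice by a mesh $\eta$. Every sequence of meshes tending to $0$ has a
subsequence along which
\begin{equation}\label{vdef}
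v(r)=\lim_{\eta\to0}\frac{V(r/\eta)}{V(1/\eta)}\in(0,\infty)
\end{equation}
exists for all $r>0$ (see Section \ref{secgauge}). We fix such a sequence. We then fix a
continuous increasing function $g$ such that, for small $r$,
\begin{equation}\label{gdef}
g(r)\asymp \big(\log\log \tfrac1r\big)\; v\Big(\frac{r}{\log\log\frac1r}\Big),
\end{equation}
where $\asymp$ means that the ratio is bounded away from $0$ and $\infty$. Let $\cP_g$ be
the $g$-packing measure.

For each $\eta$, let $K_\eta$ be the vertex set of a cluster of the rescaled configuration.
It may be chosen by an arbitrary, possibly randomised, rule. Its \emph{area measure} is
\[
\nu_\eta=\frac1{V(1/\eta)}\sum_{x\in K_\eta}\delta_x .
\]
Compact sets carry the Hausdorff distance, and finite measures the weak topology. Our main
result is the following.

\begin{thm}\label{mainth}
There is a constant $\theta\in(0,\infty)$, depending only on the model, the sequence of
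meshes and $g$, with the following property. Suppose that $(K_\eta,\nu_\eta)$ converges in
law to $(K,\nu)$. Then, almost surely on the event that $K$ is not a single point, the
support of $\nu$ is $K$ and
\[
\nu=\theta\,\cP_g(\,\cdot\cap K).
\]
\end{thm}

\begin{comm}
If $K_\eta$ is, for instance, a cluster of largest diameter among those contained in
$\La_1$, then $(K_\eta,\nu_\eta)$ is tight by Lemma \ref{moments}, and the theorem applies to
all its subsequential limits. For percolation on the triangular lattice and for $q=2$, it
applies to the limits constructed in \cite{CCK}. We do not compute $\theta$.
\end{comm}

To make the gauge explicit, we use the following property of the model.

\begin{itemize}
\item[(Conv)] The rescaled loops separating primal from dual clusters converge in law to the
nested whole-plane $\CLE_\kappa$. That is, in a suitable coupling, the loops that meet a
bounded set and have diameter bounded below are matched one-to-one with limiting loops,
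to which they converge uniformly up to reparametrisation.
\end{itemize}
For the triangular lattice this is the theorem of Camia and Newman \cite{CN}, with
$\kappa=6$. On $\Z^2$ the parameter is $\kappa=4\pi/\arccos(-\sqrt q/2)\in[4,6]$. Convergence
to CLE goes back to Kemppainen and Smirnov \cite{KS} for $q=2$. It is established in the
recent preprints \cite{ADHLM} for $q=4$ and \cite{OA1} for all $q\in[1,4]$.

\begin{thm}\label{thcle}
Assume {\rm(Conv)}, and let $d$ be given by \eqref{dim}. Then $v(r)\asymp r^d$ on $(0,1]$, so
that Theorem \ref{mainth} holds with
\[
g(r)=r^{d}\big(\log\log 1/r\big)^{1-d}.
\]
Moreover, let $\Upsilon$ be the gasket of a $\CLE_\kappa$ in a simply connected domain
$D\ne\R^2$. Almost surely, $\cP_g(\Upsilon\cap F)<\infty$ for every compact $F\subset D$, and
$\cP_g(\Upsilon\cap O)>0$ for every open $O\subset D$ that meets $\Upsilon$.
\end{thm}

\begin{comm}
The gauge is $r^{91/48}(\log\log1/r)^{-43/48}$ for percolation, and
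$r^{15/8}(\log\log 1/r)^{-7/8}$ for $q=2$ and $q=4$. Under (Conv), \eqref{tail} says that for
small fixed $\varepsilon$ and $n\to\infty$,
\[
-\log\phi_n\big(|\cC_0\cap\La_n|\le\varepsilon V(n)\big)\asymp\varepsilon^{-1/(d-1)}.
\]
The exponent equals $48/43$ for percolation.
\end{comm}

\begin{comm}
Theorems \ref{thtail} and \ref{mainth} do not use (Conv). With \cite{OA1} as an input,
Theorem \ref{thcle} covers all $\kappa\in[4,6]$. Our proof relies on positive association in a
lattice model, and it does not treat $\kappa\in(8/3,4)\cup(6,8)$.
\end{comm}

The strategy of \cite{DD}, which extends that of \cite{Duq}, has two parts. First, the lower
density at a typical point is computed along the spine of a Palm decomposition, which is cut
at last exit times to make distinct scales independent. Second, the remaining points are
shown to have zero packing measure, by following the first path of the snake that hits a
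small ball and collecting the mass grafted on it. Here the conditioned arm plays the role of
the spine, and the lowest crossing of a cluster plays the role of the first hitting path.
Since clusters have no branching property, the estimates have to be proved by other means.
The main ones are Lemmas \ref{corridor} and \ref{poor}.

Section \ref{secprel} collects the facts we use on packing measures and on the model, and
the properties of the gauge. Section \ref{secest} contains the lattice estimates. In Section
\ref{secproofs} we prove Theorem \ref{mainth}, and then Theorems \ref{thtail} and \ref{thcle}.

\section{Notations, definitions and preliminary results.}\label{secprel}

\subsection{Packing measures.}

Let $g$ be continuous and increasing near $0$, with $g(0+)=0$ and $g(2r)\le Cg(r)$. An
$\varepsilon$-packing of $E\subset\R^2$ is a finite family of disjoint closed Euclidean discs
with centres in $E$ and radii $s_i\le\varepsilon$. Let $\cP^*_g(E)$ be the limit, as
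$\varepsilon\to0$, of the supremum of $\sum_i g(s_i)$ over such families. Following Taylor and
Tricot \cite{TT}, set
\[
\cP_g(E)=\inf\Big\{\sum_n\cP^*_g(E_n):E\subset\bigcup_nE_n\Big\}.
\]
This defines a Borel measure, and $\cP_g\le\cP_g^*$. Since $g$ is doubling, a bi-Lipschitz
map changes $\cP_g$ by at most a constant factor. We write $B(x,r)$ for the open disc. We use
the density theorem of Edgar, in the form recalled in \cite[Section 2.1]{DD}.

\begin{lem}[{\cite[Corollary 5.10]{Edg}}]\label{edgar}
Let $\nu$ be a finite Borel measure on $\R^2$, let $E$ be a Borel set and let
$\theta\in(0,\infty)$. If $\liminf_{r\to0}\nu(B(x,r))/g(r)=\theta$ for all $x\in E$, then
$\nu(E)=\theta\,\cP_g(E)$.
\end{lem}

\subsection{The random-cluster model.}

We refer to \cite{Gri} for the definition of the model. Paths are viewed as polygonal curves,
and diameters and distances between lattice sets are measured in the norm whose unit ball is
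$\La_1$. A random variable is \emph{inside} a box if it depends only on the edges that meet
the box. It is \emph{outside} the box if it depends only on the other edges. Let
$\Circ(x;r,R)$ be the event that some open circuit in $\La_R(x)\setminus\La_r(x)$ surrounds
$\La_r(x)$. Let $\phi^\xi_U$ be the measure on the edges of $U$ with boundary condition $\xi$,
where $\xi=0$ is the free condition.

The constants $c,C\in(0,\infty)$ may change from line to line. In Sections \ref{secprel} and
\ref{secest} they depend only on the model. We fix a large constant $t_0$, which makes
rounding to the lattice harmless at scales $t\ge t_0$. We use the following facts.

\begin{itemize}
\item[(FKG)] Given all the edges outside a finite set, the edges of that set follow a
random-cluster measure with the induced boundary condition. These measures and $\phi$ are
positively associated, and they increase stochastically with the wiring of the boundary
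\cite{Gri}.
\item[(RSW)] Consider a rectangle of size $s$ and fixed shape, with an arbitrary boundary
condition at distance at least $\varepsilon s$ from it. It is crossed in a prescribed
direction by an open path with probability at least a positive constant, which depends only
on the model, the shape and $\varepsilon$. The same holds for dual paths. See
\cite[Theorems 3 and 4]{DST} and the remark following Theorem 3 there.
\item[(Mix)] If $G\ge0$ is inside $\La_r(x)$, then $\phi^\xi_{\La_{3r}(x)}(G)\asymp\phi(G)$,
uniformly in $\xi$. Hence $\phi(FG)\asymp\phi(F)\phi(G)$ for all $F\ge0$ outside
$\La_{3r}(x)$. See \cite[Theorem 5]{DST}.
\end{itemize}
By (RSW) and (FKG), $\phi(\Circ(x;r,R)^c)\le C(r/R)^c$, and all clusters are finite.

The proofs are written for $\Z^2$. For the triangular lattice, read sites for edges and
closed paths for dual paths, and take coordinates in a basis of the lattice, so that boxes
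are rhombi. Then (Mix) and the comparisons of boundary conditions follow from independence,
and nothing else changes. In both cases $B(0,r/2)\subset\La_r\subset B(0,2r)$.

\subsection{The gauge function.}\label{secgauge}

We have
\begin{equation}\label{qm}
\frac{\pi(R)}{\pi(r)}\asymp\phi(\La_r\lr\partial\La_R)\ge c\,\frac rR,\qquad 1\le r\le R/2 .
\end{equation}
The first relation is the usual quasi-multiplicativity. It also follows from the case
$F=G=1$ of \eqref{factor} below, whose proof does not use it. For the inequality, note that a
horizontal crossing of $[-2R,2R]\times[-R,R]$ meets one of the $O(R/r)$ boxes of radius $r$
that cover $\{0\}\times[-R,R]$, and joins that box to distance $R$.

Thus $(r/R)^2\le V(r)/V(R)\le Cr/R$ for $1\le r\le R$. Since $\pi$ is monotone, Helly's theorem
provides the limits \eqref{vdef} along a subsequence, and
\begin{equation}\label{vreg}
(r/R)^2\le v(r)/v(R)\le C\,r/R,\qquad 0<r\le R.
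\end{equation}
Let $g_0$ be the right member of \eqref{gdef}. By \eqref{vreg}, for small $r\le R$ we have
$g_0(r)\le C(r/R)g_0(R)$ and $g_0(2r)\le Cg_0(r)$. Therefore $g(r)=\int_0^rg_0(s)\,ds/s$ is an
admissible choice in \eqref{gdef}. Every admissible $g$ is doubling and satisfies
\begin{equation}\label{greg}
g(r)\le Cv(r),\qquad g(r)\asymp k\,v(r/k)\quad\text{whenever } k\asymp\log\log1/r .
\end{equation}

\section{Estimates.}\label{secest}

In this section the mesh is $1$.

\subsection{The spine and the separation of scales.}

The following lemma replaces the decomposition of the spine at last exit times in \cite{DD}.
Decouplings of this kind go back to Kesten \cite{Kes}.

\begin{lem}\label{spine}
Let $\rho\ge t_0$ and $R\ge6\rho$. If $G\ge0$ is inside $\La_{\rho/2}$ and $F\ge0$ is outside
$\La_{6\rho}$, then
\[
\phi_R(FG)\asymp\phi_R(F)\,\phi_\rho(G).
\]
\end{lem}

\begin{proof}
Let $E_1=\{0\lr\partial\La_\rho\}$, which is inside $\La_\rho$, and
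$E_2=\{\La_{4\rho}\lr\partial\La_R\}$, which is outside $\La_{3\rho}$. It suffices to prove
\begin{equation}\label{factor}
\phi(FG\,;0\lr\partial\La_R)\asymp\phi(G\,;E_1)\,\phi(F\,;E_2),
\end{equation}
since the lemma follows on dividing by the same relation with $G=1$. The upper bound follows
from $\{0\lr\partial\La_R\}\subset E_1\cap E_2$ and (Mix).

For the lower bound, let $\mathcal I$ be generated by the edges meeting $\La_{\rho/2}$, and
$\mathcal O$ by the edges not meeting $\La_{6\rho}$. Let
\[
E_3=\Circ(0;\tfrac34\rho,\rho)\cap\Circ(0;4\rho,5\rho)\cap\{\La_{3\rho/4}\lr\partial\La_{5\rho}\}.
\]
By (RSW) and (FKG), $\phi(E_3\mid\mathcal I,\mathcal O)\ge c$. The three events are increasing,
and together they imply $0\lr\partial\La_R$. Hence
\[
\phi(0\lr\partial\La_R\mid\mathcal I,\mathcal O)
\ge c\,\phi(E_1\mid\mathcal I,\mathcal O)\,\phi(E_2\mid\mathcal I,\mathcal O)
\ge c\,\phi(E_1\mid\mathcal I)\,\phi(E_2\mid\mathcal O),
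\]
where the last step uses (Mix) in the numerators and denominators of the conditional
probabilities. Multiply by $FG$, integrate, and apply (Mix) once more.
\end{proof}

\subsection{Moments of the volume.}

For a bounded set $U$, let $M(U,t)$ be the number of vertices $z\in U$ such that
$z\lr\partial\La_t(z)$. We bound its moments by adding one point at a time, as in Nguyen
\cite{Ngu}; see also \cite{Kes,Kiss}.

\begin{lem}\label{moments}
Let $t\ge t_0$, and let $U$ be covered by $k$ boxes of radius $t$. For every vertex $x$ and
every integer $0\le n\le k$,
\[
\phi\big(M(U,t)^n\,;\,x\lr\partial\La_t(x)\big)\le\pi(t)\,\big(CkV(t)\big)^n .
\]
\end{lem}

\begin{proof}
For a finite nonempty set $Z$ of vertices, let $E(Z)$ be the event that
$y\lr\partial\La_t(y)$ for all $y\in Z$. For a vertex $z$, put
$s(z)=1\vee(t\wedge\operatorname{dist}(z,Z))$. We claim that
\begin{equation}\label{addpoint}
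\phi\big(E(Z\cup\{z\})\big)\le C\pi(s(z))\,\phi(E(Z)).
\end{equation}
Write $s=s(z)$. The claim is trivial if $s\le15t_0$. Otherwise, by (FKG) and (RSW), we may
intersect the event on the left with $\Circ(z;s/4,s/2)$ at the cost of a constant factor.

On this intersection, each $y\in Z$ has an arm that uses no edge meeting $\La_{s/5}(z)$.
Indeed, $y$ is outside the circuit. If its arm ends outside the circuit, we reroute it along
the circuit. If not, the arm meets the circuit, and by convexity the circuit itself has a
point at distance at least $t$ from $y$. The existence of such arms for all $y\in Z$ is an
event outside $\La_{s/5}(z)$ that is contained in $E(Z)$. Also $z\lr\partial\La_{s/15}(z)$, so
(Mix) and \eqref{qm} give \eqref{addpoint}.

By \eqref{qm}, $\sum_{z\in\La_t}\pi(1\vee\operatorname{dist}(z,0))\le CV(t)$. So if $|Z|\le k$,
\[
\sum_{z\in U}\pi(s(z))\le Ckt^2\pi(t)+C|Z|V(t)\le CkV(t).
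\]
Expand $M(U,t)^n$ as a sum over $n$-tuples, and sum \eqref{addpoint} $n$ times, starting from
$Z=\{x\}$.
\end{proof}

Let $\Rich(y,t)$ be the event that $\Circ(y;2t,4t)$ holds and that at least $c_0V(t)$
vertices of $\La_t(y)$ are connected to $\partial\La_{4t}(y)$. It is increasing and inside
$\La_{4t}(y)$.

\begin{lem}\label{rich}
One can choose $c_0>0$ so that $\phi^0_{\La_{13t}(y)}(\Rich(y,t))\ge c$ for all $y\in\R^2$ and
$t\ge t_0$.
\end{lem}

\begin{proof}
Let $X$ count the vertices of $\La_t(y)$ connected to $\partial\La_{4t}(y)$. Then
$\phi(X)\ge ct^2\pi(5t)\ge cV(t)$. Since $X\le M(\La_t(y),t)$, Lemma \ref{moments} with $n=1$,
summed over $x$, gives $\phi(X^2)\le CV(t)^2$. The Paley--Zygmund inequality, (RSW) and (FKG)
give $\phi(\Rich(y,t))\ge c$ for small $c_0$. We conclude by (Mix).
\end{proof}

\subsection{Estimates for thin scales.}

Let $k\ge20$ be an integer, and let $t=r/k\ge t_0$. Define a corridor and the rest of the box
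by
\[
U=[-5t,r]\times[-5t,5t],\qquad W=\La_r\setminus\big((-5t,\infty)\times(-5t,5t)\big).
\]
The points at distance between $t$ and $2t$ from $W$ form a closed tube around $W$, of width
$t$ and length $O(r)$. The tube avoids the half-strip $(-3t,\infty)\times(-3t,3t)$. Let $\cD$
be the event that some dual circuit in the tube surrounds $W$. Such a circuit leaves the
positive horizontal half-axis in its exterior, so it separates $W$ from the origin. Therefore
\begin{equation}\label{confine}
|\cC_0\cap\La_r|\le M(U,t)\qquad\text{on }\cD\cap\{0\lr\partial\La_{4r}\}.
\end{equation}

\begin{lem}\label{corridor}
There are constants $b,A_1\in(0,\infty)$ such that
\[
\phi_{4r}\big(\cD\cap\{M(U,t)\le A_1kV(t)\}\big)\ge e^{-bk}.
\]
\end{lem}

\begin{proof}
The event $\cD$ is implied by $O(k)$ dual crossings of rectangles of size $t$. Hence
$\phi(\cD)\ge e^{-Ck}$.

Condition on the edges that do not meet $(-2t,5r)\times(-2t,2t)$. They determine $\cD$. By
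(Mix), the event $\{0\lr\partial\La_{t/2}\}$ has conditional probability at least $c\pi(t)$.
By (RSW) and (FKG), with conditional probability at least $e^{-Ck}$, the event
$\Circ(0;t/4,t/2)$ holds and $[0,4r]\times[-t/4,t/4]$ has an open horizontal crossing. Using
(FKG) again, we find $b$ such that
\[
\phi(\cD\,;0\lr\partial\La_{4r})\ge2e^{-bk}\pi(t).
\]
The corridor is covered by $O(k)$ boxes of radius $t$. By Lemma \ref{moments} with $n=k$ and
Markov's inequality,
\[
\phi\big(M(U,t)>A_1kV(t)\,;0\lr\partial\La_t\big)\le\pi(t)(C/A_1)^k\le e^{-bk}\pi(t)
\]
if $A_1$ is large. Subtract, and divide by $\pi(4r)\le\pi(t)$.
\end{proof}

\begin{lem}\label{scales}
There is a constant $A_2$ with the following property. Let $(r_j,k_j)_{j\in J}$ be a finite
family with integers $k_j\ge20$ and $t_j=r_j/k_j\ge t_0$. Assume that for $i\ne j$, either
$24r_i\le t_j$ or $24r_j\le t_i$. Then, for $R\ge24\max_jr_j$,
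\[
\phi_R\big(\forall j\in J,\ |\cC_0\cap\La_{r_j}|>A_2k_jV(t_j)\big)
\le\exp\Big(-c\sum_{j}e^{-bk_j}\Big)+C\sum_{j}e^{-4bk_j}.
\]
\end{lem}

\begin{proof}
Let $\cD_j$ and $U_j$ correspond to $(r_j,k_j)$, and set
\[
T_j=\cD_j\cap\big\{M(U_j\setminus\La_{5t_j},t_j)\le A_1k_jV(t_j)\big\}.
\]
This event is inside $\La_{2r_j}$ and outside $\La_{t_j}$. Apply Lemma \ref{spine} with
$\rho=4r_j$, with $G=\un_{T_j}$, and with $F$ the indicator that no $T_i$ with $r_i>r_j$ occurs.
By Lemma \ref{corridor}, $\phi_R(F\un_{T_j})\ge ce^{-bk_j}\phi_R(F)$. Going from the largest
radius to the smallest, we obtain
\[
\phi_R\Big(\bigcap_jT_j^c\Big)\le\prod_j\big(1-ce^{-bk_j}\big).
\]
It remains to control the central boxes. By Lemma \ref{spine} with $\rho=12t_j$, Lemma
\ref{moments} and \eqref{qm},
\begin{equation}\label{center}
\phi_R\big(M(\La_{5t_j},t_j)^{k_j}\big)\le\big(Ck_jV(t_j)\big)^{k_j}.
\end{equation}
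So $\phi_R(M(\La_{5t_j},t_j)>A'k_jV(t_j))\le e^{-4bk_j}$ for a large constant $A'$. By
\eqref{confine}, the lemma holds with $A_2=A_1+A'$.
\end{proof}

\subsection{Estimates for bad points.}

Let $x$ be a vertex and let $r,k$ be integers with $1\le k\le r/(30t_0)$. Consider the clusters
of the configuration restricted to the annulus $\La_{6r}(x)\setminus\La_{3r}(x)$. Let
$\Poor(x,r,k)$ be the event that one of them meets both $\partial\La_{4r}(x)$ and
$\partial\La_{5r}(x)$ and has fewer than $a_1kV(r/k)$ vertices.

\begin{lem}\label{poor}
One can choose $a_1>0$ so that $\phi(\Poor(x,r,k))\le Ce^{-ck}$.
\end{lem}

\begin{proof}
Take $x=0$. A path from $\partial\La_{4r}$ to $\partial\La_{5r}$ crosses, in the short direction,
one of four rectangles. They are all treated in the same way, so we consider
$H=[4r,5r]\times[-5r,5r]$. A \emph{crossing} is a self-avoiding path in $H$ that joins its two
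vertical sides and meets them only at its endpoints. An \emph{$H$-cluster} is a cluster of the
configuration restricted to $H$. A crossing $\gamma$ cuts the strip $S=[4r,5r]\times\R$ in two.
We say that an edge is \emph{above} $\gamma$ if its interior lies in the upper part.

Every $H$-cluster that contains a crossing contains a lowest one. Let $E_\gamma$ be the event
that $\gamma$ is open and is the lowest crossing of its $H$-cluster. This event does not depend
on the edges above $\gamma$. Indeed, if a lower crossing is joined to $\gamma$, then the joining
path, stopped when it first hits $\gamma$, uses no edge above $\gamma$.

\smallskip
\emph{Step 1: a comparison.} Let $\omega^\gamma$ be obtained from the configuration $\omega$ by
opening all the edges of $S$ that are not above $\gamma$. Let $U$ be a rectangle in the interior
of $S$, and let $E$ be an increasing event depending on the edges of $U$. Let $\mathcal G$ be
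generated by all the edges except those of $U$ that are above $\gamma$. We claim that
\begin{equation}\label{dominate}
\phi(\omega^\gamma\in E\mid\mathcal G)\ge\phi^0_U(E)\qquad\text{on the event that $\gamma$ is open.}
\end{equation}
Given $\mathcal G$, the edges of $U$ above $\gamma$ follow a random-cluster measure in which all
the vertices of $\gamma$ are wired together. Now condition $\phi^0_U$ on the edges of $U$ not
above $\gamma$ being open. This gives a random-cluster measure on the same edges, in which only
vertices of $\gamma$ are wired, because any vertex incident to both kinds of edges lies on
$\gamma$. The first measure thus dominates the second. By (FKG), the conditioning can only
increase the $\phi^0_U$-probability of $E$. This proves \eqref{dominate}.

Note also that an $\omega^\gamma$-open path in $S$ that starts above $\gamma$ is $\omega$-open
until it first hits $\gamma$.

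\smallskip
\emph{Step 2: the number of crossing clusters.} Apply \eqref{dominate} and (RSW) to the event
that $[4.4r,4.6r]\times[-6r,6r]$ has an open vertical crossing. Given $E_\gamma$, with
probability at least $c$, the top side of $H$ is joined to $\gamma$ by an open path in $H$. This
path meets every crossing above $\gamma$, so the $H$-cluster of $\gamma$ is then the highest one
that contains a crossing. In each configuration, at most one $\gamma$ satisfies both $E_\gamma$
and this last property. Hence
\begin{equation}\label{number}
\sum_\gamma\phi(E_\gamma)\le C.
\end{equation}

\emph{Step 3: the mass grafted on $\gamma$.} Set $t=r/(30k)$ and $u_i=4r+(30i-15)t$ for
$1\le i\le k$. Let $h_i$ be the maximal height of $\gamma$ in the column
$[u_i-t,u_i+t]\times\R$, and let $y_i=(u_i,h_i+2t)$. Then $\La_t(y_i)$ lies above $\gamma$,
whereas $\gamma$ meets $\La_{2t}(y_i)$ and leaves $\La_{4t}(y_i)$.

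If $\omega^\gamma\in\Rich(y_i,t)$, then the circuit in this event meets $\gamma$, as well as the
arms of $c_0V(t)$ vertices of $\La_t(y_i)$. These vertices are therefore joined to $\gamma$ by
$\omega$-open paths in $\La_{5t}(y_i)$, which is contained in $\La_{6r}\setminus\La_{3r}$.

The boxes $\La_{13t}(y_i)$ are disjoint and lie in the interior of $S$. By \eqref{dominate} and
Lemma \ref{rich}, the event $\{\omega^\gamma\in\Rich(y_i,t)\}$ has probability at least a constant
$p>0$, conditionally on $E_\gamma$ and on the outcomes for all other indices. Given $E_\gamma$,
the number of successful indices thus dominates a binomial variable with parameters $k$ and
$p$. So, with conditional probability at least $1-e^{-ck}$, the cluster of $\gamma$ in the
annulus has at least $\frac12pk\,c_0V(t)$ vertices. This is at least $a_1kV(r/k)$ if $a_1$ is
small. Summing over $\gamma$ with \eqref{number} completes the proof.
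\end{proof}

The event $\Poor(x,r,k)$ is inside $\La_{6r}(x)$ and outside $\La_{3r}(x)$. We record two
consequences, valid for $R\ge72r$:
\begin{gather}
\phi\big(\Poor(x,r,k)\,;\La_{20r}(x)\lr\partial\La_R(x)\big)\le Ce^{-ck}\,\pi(R)/\pi(r),
\label{poor1}\\
\phi_R\big(\Poor(0,r,k)\big)\le Ce^{-ck}.\label{poor2}
\end{gather}
The first follows from (Mix) and \eqref{qm}. For the second, Lemma \ref{spine} with $\rho=12r$
bounds the left member by $C\phi(\Poor(0,r,k);0\lr\partial\La_r)/\pi(12r)$, and we apply (Mix) and
\eqref{qm} again.

\section{Proof of the results.}\label{secproofs}

In Sections \ref{seclocal} and \ref{secmain}, lengths are macroscopic: $r$ corresponds to the
lattice length $r/\eta$. For fixed $r$ and $k$, the lower bounds on lattice lengths required in
Section \ref{secest} hold once $\eta$ is small. Constants may now depend on $g$.

Let $\mathbb M$ be the Polish space of Radon measures on $\R^2$, with the vague topology. Let
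$\bQ^\delta_\eta$ be the law, under $\phi_{\delta/\eta}$, of the area measure of the rescaled
cluster of the origin. Under $\phi_{\delta/\eta}$, every vertex of this cluster has an arm to
distance $\delta/2$. So Lemma \ref{moments} with $n=1$ shows that the laws $\bQ^\delta_\eta$ are
tight. We pass, once and for all, to a subsequence along which
$\bQ^\delta_\eta\to\bQ^\delta$ for all $\delta\in\{1,\frac12,\frac14,\dots\}$. Below, $\delta$
belongs to this set, and $\mu$ is the canonical element of $\mathbb M$. We first compute the
lower density at the origin.

\begin{thm}\label{localth}
There is $\theta\in(0,\infty)$ such that, for every $\delta$,
\[
\bQ^\delta\text{-a.s.}\qquad\Theta(\mu):=\liminf_{r\to0}\frac{\mu(B(0,r))}{g(r)}=\theta .
\]
\end{thm}

\subsection{Proof of Theorem \ref{localth}.}\label{seclocal}

\begin{lem}\label{zeroone}
The variable $\Theta$ is $\bQ^\delta$-a.s.\ equal to a constant $\theta\in[0,\infty]$, which
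does not depend on $\delta$.
\end{lem}

\begin{proof}
Write $\bQ=\bQ^\delta$. Let $\mathcal I_r$ be generated by the integrals of continuous functions
with compact support in the interior of $\La_r$. Let $\mathcal O_R$ be generated by those with
compact support in $\R^2\setminus\La_R$. Let $10^4r\le R<\delta$. We claim that, for all
$[0,1]$-valued $F$ and $G$ that are respectively $\mathcal O_R$- and $\mathcal I_r$-measurable,
\begin{equation}\label{quasi}
\bQ(FG)\ge c\,\bQ(F)\,\bQ(G)-C(r/R)^c.
\end{equation}
By density in $L^1(\bQ)$, we may assume that $F$ and $G$ are continuous functions of finitely
many such integrals. It then suffices to prove \eqref{quasi} for $\bQ^\delta_\eta$.

Put $\rho=\sqrt{rR}$. By (FKG), each of the events $\Circ(0;r,\rho/2)$ and $\Circ(0;7\rho,R)$
fails with $\phi_{\delta/\eta}$-probability at most $C(r/R)^c$. On the first event, let $G'$ be
the value of $G$ at the area measure of the vertices joined to the outermost such circuit from
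within. On the second, let $F'$ be the value of $F$ at the area measure of the vertices joined
to the innermost such circuit from the outside. Set $G'=0$ and $F'=0$ off the respective events.

The arm from the origin meets both circuits. So $G'=G$ on the first event and $F'=F$ on the
second. Moreover, $G'$ is inside $\La_{\rho/2}$ and $F'$ is outside $\La_{6\rho}$. Lemma
\ref{spine}, applied to the pairs $(F',G')$ and $(1,G')$, gives
$\phi_{\delta/\eta}(F'G')\ge c\,\phi_{\delta/\eta}(F')\,\phi_{\delta/\eta}(G')$. This proves
\eqref{quasi}.

By \eqref{center} with a fixed value of $k_j$, the $\bQ$-mean of $\mu(B(0,t))$ is at most $Cv(t)$
for small $t$. Hence $\mu(\{0\})=0$ a.s., and the $\mathcal O_R$, $R>0$, together generate the
Borel sigma-field up to null sets. Let $E\in\bigcap_r\mathcal I_r$. Taking $G=\un_{E^c}$ and
letting $r\to0$ in \eqref{quasi}, we get $\bQ(F\un_{E^c})\ge c\,\bQ(F)\bQ(E^c)$. Letting $F$
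approximate $\un_E$ gives $\bQ(E)\bQ(E^c)=0$. As $\Theta$ is $\mathcal I_r$-measurable for all
$r$, it is a.s.\ constant.

Finally, $\phi_{1/\eta}\le C\delta^{-1}\phi_{\delta/\eta}$ by \eqref{qm}. So $\bQ^1$ is absolutely
continuous with respect to $\bQ^\delta$, and the constants agree.
\end{proof}

\begin{lem}\label{finite}
$\theta<\infty$.
\end{lem}

\begin{proof}
Let $r_j=e^{-j^2}$ and $k_j=\lfloor(\log j)/(2b)\rfloor$, so that $e^{-bk_j}\ge j^{-1/2}$ and
$e^{-4bk_j}\le Cj^{-2}$. For large $m$ and small $\eta$, Lemma \ref{scales} applies to
$(r_j/\eta,k_j)_{m\le j\le2m}$. The event
\[
\big\{\forall j\in[m,2m],\ \mu(B(0,r_j/2))>2A_2k_j\,v(r_j/k_j)\big\}
\]
is open in $\mathbb M$. Its $\bQ^1$-probability is therefore at most $e^{-c\sqrt m}+C/m$, which
tends to $0$. Almost surely, the reverse inequality thus holds for infinitely many $j$. Since
$k_j\asymp\log\log1/r_j$, we conclude by \eqref{greg}.
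\end{proof}

\begin{lem}\label{positive}
$\theta>0$.
\end{lem}

\begin{proof}
Let $s_n=2^{-n}$ and $l_n=\lceil\beta\log n\rceil$. The constant $\beta$ is chosen so that
$e^{-cl_n}\le n^{-3}$, with $c$ as in \eqref{poor1} and \eqref{poor2}. Set
\begin{equation}\label{mn}
m_n=\tfrac12a_1l_n\,v(s_n/l_n)\asymp g(s_n).
\end{equation}
For small $\eta$, if a cluster crosses from $\La_{s_n}$ to $\partial\La_{7s_n}$ and gives area less
than $m_n$ to $\La_{7s_n}$, then $\Poor(0,\lceil s_n/\eta\rceil,l_n)$ occurs. The event
$\{\mu(\La_{7s_n})<m_n\}$ is open. By \eqref{poor2}, its $\bQ^1$-probability is at most $Cn^{-3}$
for large $n$. The Borel--Cantelli lemma and the doubling property of $g$ give $\theta>0$.
\end{proof}

Theorem \ref{localth} follows from these three lemmas.

\subsection{Proof of Theorem \ref{mainth}.}\label{secmain}

Let $(K,\nu)$ be as in the theorem, and let $\bP$ be its law. Clearly $\nu$ is carried by $K$.
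It suffices to work on the event $\{\diam K>4\delta\}$ for a fixed $\delta$. Constants may now
depend on $\delta$. Let $\tau_x\nu$ be the translate of $\nu$ by $-x$.

\begin{lem}\label{typical}
Almost surely on $\{\diam K>4\delta\}$, we have $\Theta(\tau_x\nu)=\theta$ for $\nu$-almost all $x$.
\end{lem}

\begin{proof}
Let $f\ge0$ be continuous with compact support in $\R^2$. Let $F\ge0$ be bounded and continuous
on $\mathbb M$. Let $\chi$ be a continuous $[0,1]$-valued function that vanishes on $[0,3\delta]$
and equals $1$ on $[4\delta,\infty)$. If $\diam K_\eta>3\delta$ and $x\in K_\eta$, then $K_\eta$ is
the cluster of $x$, and $x\lr\partial\La_\delta(x)$. By translation invariance,
\[
\bE\Big[\chi(\diam K_\eta)\int f(x)F(\tau_x\nu_\eta)\,\nu_\eta(dx)\Big]
\le\sum_{x}f(x)\,\frac{\pi(\delta/\eta)}{V(1/\eta)}\,\bQ^\delta_\eta(F)
\le C_f\,\bQ_\eta^\delta(F),
\]
where the sum runs over the rescaled lattice. The quantity under the expectation is a
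nonnegative continuous function of $(K_\eta,\nu_\eta)$. By Fatou's lemma, the inequality between
the extreme members holds for $(K,\nu)$ and $\bQ^\delta$. It is an inequality between two finite
measures on $\mathbb M$, so it extends to all Borel $F\ge0$. Take $F=\un_{\{\Theta\ne\theta\}}$ and
use Theorem \ref{localth}.
\end{proof}

The summation over bad boxes in the next proof follows \cite[Section 4.2]{DD}.

\begin{lem}\label{badpoints}
Almost surely on $\{\diam K>4\delta\}$, the support of $\nu$ is $K$, and
$\cP_g(E\cap K)\le C\nu(E)$ for all Borel sets $E$.
\end{lem}

\begin{proof}
Let $y\in\R^2$, $0<s<\delta/100$ and $k\ge1$. Consider the event that $\diam K>4\delta$, that $K$
meets the interior of $\La_s(y)$, and that $\nu(\La_{7s}(y))<\frac12a_1kv(s/k)$. It is an open
condition on $(K,\nu)$. For small $\eta$, the same condition on $(K_\eta,\nu_\eta)$ implies the
event in \eqref{poor1}, with $x$ a vertex nearest to $y/\eta$, $r=\lceil s/\eta\rceil$ and
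$R=\delta/\eta$. Its probability is therefore at most
\begin{equation}\label{badbox}
Ce^{-ck}\lim_{\eta\to0}\frac{\pi(\delta/\eta)}{\pi(s/\eta)}\le Ce^{-ck}\,\frac{s^2}{v(s)}.
\end{equation}
Letting $k\to\infty$ for rational $y$ and $s$ shows that the support of $\nu$ is $K$.

Recall $s_n$, $l_n$ and $m_n$ from \eqref{mn}. Call $y\in s_n\Z^2$ \emph{$n$-bad} if the above
event occurs with $s=s_n$ and $k=l_n$. Fix $N$, and let $b_n$ be the number of $n$-bad points in
$\La_{N+1}$. By \eqref{badbox} and \eqref{greg}, for large $n$,
\[
\bE\big[g(s_n)\,b_n\big]\le CN^2n^{-3}g(s_n)/v(s_n)\le CN^2n^{-3}.
\]
Hence $\sum_ng(s_n)b_n$ converges a.s., simultaneously for all integers $N$. We now argue
deterministically, with $N$ such that $K\subset\La_N$.

Let $F$ be compact, and let $(\overline B(x_i,\sigma_i))_i$ be an $\varepsilon$-packing of
$F\cap K$, with $\varepsilon$ small. For each $i$, choose $n$ with $16s_n\le\sigma_i<32s_n$, and then
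$y\in s_n\Z^2$ with $x_i\in\La_{s_n/2}(y)$. Then $\La_{7s_n}(y)\subset B(x_i,\sigma_i)$. In
particular, distinct discs give distinct pairs $(n,y)$. If $y$ is not $n$-bad, then
\[
g(\sigma_i)\le Cm_n\le C\nu(B(x_i,\sigma_i)).
\]
If $y$ is $n$-bad, we only use $g(\sigma_i)\le Cg(s_n)$. With $F^\varepsilon$ the closed
$\varepsilon$-neighbourhood of $F$, this gives
\[
\sum_ig(\sigma_i)\le C\nu(F^\varepsilon)+C\sum_{n:\,s_n\le\varepsilon}g(s_n)\,b_n .
\]
Letting $\varepsilon\to0$, we get $\cP_g(F\cap K)\le\cP_g^*(F\cap K)\le C\nu(F)$. Taking $F=K$ shows
that $\cP_g(\cdot\cap K)$ is a finite Borel measure. It is thus inner regular, and the inequality
extends to all Borel sets.
\end{proof}

Let $K'=\{x\in K:\Theta(\tau_x\nu)=\theta\}$, which is a Borel set. By Lemma \ref{typical},
$\nu(K\setminus K')=0$. By Lemma \ref{badpoints}, $\cP_g(K\setminus K')=0$. For every Borel set $E$,
Lemma \ref{edgar} now gives
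\[
\nu(E)=\nu(E\cap K')=\theta\,\cP_g(E\cap K')=\theta\,\cP_g(E\cap K).
\]
The constant $\theta$ was defined without reference to the choice of $K_\eta$. This proves
Theorem \ref{mainth}.\qed

\subsection{Proof of Theorem \ref{thtail}.}

We return to mesh $1$. The first bound in \eqref{tail} follows from \eqref{poor2} with $R=n$ and
$r=\lfloor n/72\rfloor$, since $V(r/k)\asymp V(n/k)$. The second follows from Lemma
\ref{corridor} with $r=n$, from \eqref{confine}, and from $\pi(4n)\ge c\pi(n)$.

Under $\phi_\infty$, the cluster $\cC_0$ is infinite. The bound \eqref{poor2} concerns a local
event, and Lemma \ref{scales} concerns an open event, so both hold for $\phi_\infty$. Apply
\eqref{poor2} with $r=2^j$ and $k=\lceil\beta\log j\rceil$. By the Borel--Cantelli lemma, the lower
limit in \eqref{lil} is a.s.\ positive. Apply Lemma \ref{scales} with $r_j=e^{j^2}$ and
$k_j=\lfloor(\log j)/(2b)\rfloor$ for $m\le j\le2m$. As in Lemma \ref{finite}, the lower limit is
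a.s.\ finite.

By (FKG), every box is $\phi_\infty$-a.s.\ surrounded by an open circuit. Hence, for each $m$, the
set $\cC_0$ differs by finitely many vertices from the set of vertices joined to infinity by edges
not meeting $\La_m$. The lower limit is thus a.s.\ equal to a tail variable. Lemma \ref{spine}
passes to $\phi_\infty$ for local $F$, and then for measurable $F$ by approximation. It gives
$\phi_\infty(E\cap E')\ge c\,\phi_\infty(E)\phi_\infty(E')$ for every tail event $E$ and every local
event $E'$. Approximating $E^c$ by local events shows that the tail is trivial, and \eqref{lil}
follows.\qed

\subsection{The gauge of the CLE gasket.}

We now prove Theorem \ref{thcle}. A loop \emph{surrounds} a point if its winding number around
that point is nonzero. We use the following description of the whole-plane $\CLE_\kappa$, which is
the local limit of the nested $\CLE_\kappa$ in large discs \cite[Appendix A]{MWW}. The loops
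surrounding $0$ form a nested sequence. Given this sequence down to one of its loops, the loops
nested in the component of $0$ in the complement of that loop form a $\CLE_\kappa$ in this
component. By \cite{SSW}, the decrements of the logarithms of the conformal radii seen from $0$
are i.i.d., with a density and with a tail $\asymp e^{-(2-d)t}$. These logarithms thus form a
stationary renewal process on $\R$.

\medskip
\emph{The function $v$.} Let $N(r,R)$ be the event that no loop surrounding $0$ has its Euclidean
distance to $0$ in $(r,R)$. A stationary renewal process as above avoids an interval of length $T$
with probability $\asymp e^{-(2-d)T}$. By Koebe's one-quarter theorem,
$\bP(N(r,R))\asymp(r/R)^{2-d}$ for $R/r$ large.

Let $N_\eta(r,R)$ be the same event for the rescaled lattice loops. Fix a small $r$. We claim that,
for small $\eta$,
\begin{equation}\label{gap}
\phi(N_\eta(r,1))\asymp\pi(1/\eta)/\pi(r/\eta).
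\end{equation}
Suppose that $\Circ(0;2,4)$ holds and that $\La_{r/2}\lr\partial\La_4$. Loops do not cross open
paths, so a loop surrounding $0$ either lies outside the circuit or comes within distance $r$ of
$0$. Thus $N_\eta(r,1)$ holds, and the lower bound follows from (FKG), (RSW) and \eqref{qm}.

Conversely, on $N_\eta(r,1)$, take the innermost loop that surrounds $0$ at distance at least $1$.
It is the outer boundary of a primal or dual cluster. Either this cluster contains $0$, or $0$ lies
in one of its holes, whose boundary is then at distance at most $r$ from $0$. In both cases the
cluster joins $B(0,2r)$ to the complement of $B(0,1/2)$. The upper bound follows from self-duality
and \eqref{qm}.

Winding numbers and distances are stable under uniform convergence of loops that avoid $0$. So
(Conv) implies that the limit points of $\phi(N_\eta(r,1))$ lie between $\bP(N(r/2,2))$ and
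$\bP(N(2r,1/2))$. By \eqref{gap}, $r^2/v(r)\asymp r^{2-d}$. This proves that $v(r)\asymp r^d$, and
\eqref{gdef} becomes $g(r)\asymp r^d(\log\log1/r)^{1-d}$.

\medskip
\emph{The gasket.} Let $\ell$ be the outermost loop that surrounds $0$ at distance less than $1$, and
let $\Omega$ be the component of $0$ in its complement. Given $\ell$, the loops nested in $\Omega$ form
a $\CLE_\kappa$ in $\Omega$. Let $\Upsilon_\Omega$ be its gasket. Let $\ell_\eta$ be the lattice loop
matched with $\ell$, and let $K_\eta$ be the primal or dual cluster with outer boundary $\ell_\eta$. By
Lemma \ref{moments} and Skorokhod's theorem, we may assume that, along a subsequence, the loops, the
type of $K_\eta$ and $(K_\eta,\nu_\eta)$ converge jointly and almost surely. Call the limit of the pair
$(K,\nu)$.

We check that $K\cap\Omega=\Upsilon_\Omega\cap\Omega$. If $z\in\Omega$ is surrounded by a loop nested in
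$\Omega$, then a fixed neighbourhood of $z$ is eventually surrounded by a lattice loop lying strictly
inside $\ell_\eta$. This neighbourhood avoids $K_\eta$, so $z\notin K$. Conversely, if
$z\in\Omega\setminus K$, then a fixed disc around $z$ eventually lies in a hole of $K_\eta$. The boundary
of that hole is a loop inside $\ell_\eta$, distinct from it, with diameter bounded below. Along a
subsequence it is matched with a fixed loop other than $\ell$. This loop is nested in $\Omega$ and
surrounds $z$, so $z\notin\Upsilon_\Omega$.

By self-duality, Theorem \ref{mainth} also holds for dual clusters. We apply it separately on the events
that $K_\eta$ is primal and that it is dual; off the event considered, we select the cluster of that type
nearest to the origin. It follows that $\cP_g(\cdot\cap K)$ is a.s.\ finite, with support $K$. So
$\Upsilon_\Omega$ has finite $\cP_g$-measure in $\Omega$, and positive $\cP_g$-measure in every open subset
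of $\Omega$ that it meets. Finally, a conformal map from $\Omega$ onto $D$, chosen as a function of $\ell$,
sends $\Upsilon_\Omega$ to the gasket of a $\CLE_\kappa$ in $D$. This map is locally bi-Lipschitz, so it
preserves local finiteness and positivity of $\cP_g$. This proves Theorem \ref{thcle}.\qed

\end{document}
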